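\documentclass{article}
\usepackage{amsthm,amsmath,amssymb,bm}
\usepackage[authoryear]{natbib}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}

\title{Classification of the High Risk Limit Laws\\ from Moments of Linear Combinations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A high risk scenario is the law of a random vector $\bm X$ given that a linear combination of its components exceeds a large threshold. Balkema and Embrechts found a one-parameter family of distributions that occur as the common limit of all such scenarios under affine normalization, and left open whether there are others. We prove that there are none, in any dimension and without assumptions on densities or moments. This extends the Pickands--Balkema--de Haan theorem to exceedances over hyperplanes. The proof shows that the determinant of a matrix of second moments does not depend on the weights of the combination, which leads to a Monge--Amp\`ere equation for a Laplace transform. We apply the result to regularly varying vectors and to caps of convex bodies.
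\end{abstract}

\noindent\textbf{Keywords:} Convergence of types; generalized Pareto distribution; high risk scenario; multivariate extremes.

\section{Introduction}

A basic task of extreme value theory is to list the distributions that can describe a random quantity given that it is extreme. For a real random variable, the answer is due to \citet{bdh} and \citet{pickands}: if the rescaled excesses over a high threshold have a non-degenerate limit, it is a generalized Pareto distribution. For a vector $\bm X=(X_1,\ldots,X_d)^\top$ of risk factors, the quantity that becomes extreme is often a linear combination $\theta^\top\bm X$, such as the loss of a portfolio. One then wants to know the law of the whole vector given that it lies in a half-space $H=\{z:\theta^\top z\ge t\}$ of small probability. This conditional law is called a high risk scenario.

Several multivariate versions of the univariate theorem have been developed. \citet{rt} condition on at least one component being large, while \citet{ht} and \citet{hr} condition on a fixed component. In the heavy-tailed case, \citet{bdm} and \citet{bl} studied when the tails of all linear combinations determine the spectral measure. In each of these settings the class of limits is infinite-dimensional. \citet[Chapter III]{be} proposed a coordinate-free theory in which \emph{all} high risk scenarios have the same limit after affine normalization. They found the Euclidean Pareto laws, the Gauss-exponential law and the parabolic power laws, which together form a family with a single shape parameter, and they investigated the domains of attraction. They left open whether this list is complete. To the best of our knowledge, the question has not been answered since.

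The univariate argument does not carry over. In dimension one, the limits are precisely the laws that are stable under further conditioning. In higher dimensions there are many more stable laws. For example, all bounded pieces that half-spaces cut off from an orthant are simplices, so they are affinely equivalent. A classification therefore has to use a property of the distribution of $\bm X$ that is lost in the limit.

In this paper, we show that the list of Balkema and Embrechts is complete for every $d\ge2$. Our only side condition is that no linear combination has an atom at its upper endpoint, and this condition cannot be dropped. Our identification of the limit has a parallel in \citet{ow}, who study a spectral measure through the moments of convex combinations instead of their exceedance probabilities. They use two facts: these moments determine the Laplace transform, and standardization forces the first moment to be free of the weights. In our setting, affine standardization forces a determinant of second moments to be free of the weights. This is a differential equation for a Laplace transform, and its only solutions are Gaussian. Since $\bm X$ need not have moments, we take them with respect to an auxiliary convex set that inherits the measure-preserving symmetries of the limit. The property of $\bm X$ that we exploit is that the half-spaces of a given probability form a compact set. It implies that none of these symmetries can expand a direction. The use of convergence of types, and the extension of the limit to an infinite measure with a symmetry group, are ideas of \citet{be}; we prove the versions that we need.

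The rest of the paper has the following structure. Section~\ref{sec:lin} contains the setting and some continuity properties of high risk scenarios. In Section~\ref{sec:limit}, we construct the symmetry group, determine its orbits and state the classification. Section~\ref{sec:appl} applies it to regularly varying vectors and convex bodies, and Section~\ref{sec:ex} gives examples. Section~\ref{sec:concl} discusses what remains open. The two longest proofs are in the appendix.

\section{Extremes of linear combinations of random vectors}\label{sec:lin}

Let $\bm X$ be a random vector in $\RR^d$, $d\ge2$, with law $\pi$. We write points as $z=(u,v)\in\RR^{d-1}\times\RR$ and also use $u$ and $v$ for the coordinate maps. Let $\cH$ be the set of closed half-spaces $H=\{z:\theta^\top z\ge t\}$, with the topology of $(\theta,t)\in S^{d-1}\times\RR$. We call $\theta$ the normal of $H$ and denote the interior of $H$ by $H^\circ$. By Fatou's lemma, $\pi(H)$ is upper and $\pi(H^\circ)$ is lower semicontinuous on $\cH$. Put $H_+(t)=\{v\ge t\}$ and $H_+=H_+(0)$; their normal is $e_d$. The group of invertible affine maps of $\RR^d$ is denoted by $\cA$, the linear part of $g\in\cA$ by $\dot g$, and the image of a measure $\mu$ by $g\mu$. A probability measure is \emph{non-degenerate} if it is not concentrated on a hyperplane.

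In Sections~\ref{sec:lin} and~\ref{sec:limit} and in the appendix we make two assumptions. First, no linear combination has an atom at its upper endpoint, i.e.
\begin{equation}\label{eq:noatom}
\pi(H^\circ)=0\ \Longrightarrow\ \pi(H)=0,\qquad H\in\cH .
\end{equation}
Equivalently, every direction admits half-spaces of arbitrarily small positive probability. Second, there are maps $T_H\in\cA$ with $T_HH_+=H$ and a non-degenerate probability measure $\nu$ on $H_+$ such that
\begin{equation}\label{eq:limit}
\mathcal L\big(T_H^{-1}\bm X\mid \bm X\in H\big)\stackrel{w}{\longrightarrow}\nu,\qquad 0<\pi(H)\to0 .
\end{equation}
Convergence is required along every such sequence of half-spaces. We call $\nu$ a \emph{high risk limit law}.

We will use the convergence of types theorem \citep{billingsley}: if $\mu_n\to\mu$ and $g_n\mu_n\to\mu'$ weakly, where $g_n\in\cA$ and the probability measures $\mu,\mu'$ are non-degenerate, then $(g_n)$ is relatively compact in $\cA$ and each limit point maps $\mu$ to $\mu'$. In particular, the group
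\[
K=\{k\in\cA:\ kH_+=H_+,\ k\nu=\nu\}
\]
is compact. We begin with the behaviour of $\nu$ near the boundary of $H_+$.

\begin{lemma}\label{lem:boundary}
We have $\nu(H_+^\circ)=1$, and $\nu(H_+(t))<1$ for all $t>0$.
\end{lemma}

\begin{proof}
Let $V$ be the last coordinate of a vector with law $\nu$, and let $Y=X_d$. By Eq.~\eqref{eq:noatom} and \eqref{eq:limit}, there are $a(t)>0$ such that $\mathcal L((Y-t)/a(t)\mid Y\ge t)\to\mathcal L(V)$ as $t$ increases to the upper endpoint of $Y$. Let $t_n$ increase to this endpoint, and let $s\ge0$ satisfy $\PP(V>s)>0$. If $s_n\downarrow s$ sufficiently slowly and $t_n'=t_n+s_na(t_n)$, then
\[
\mathcal L\big((Y-t_n')/a(t_n)\mid Y\ge t_n'\big)\to\mathcal L(V-s\mid V>s).
\]
With $a(t_n')$ in the denominator the limit is $\mathcal L(V)$. Neither limit is concentrated at $0$, so $\mathcal L(V)=\mathcal L(c(V-s)\mid V>s)$ for some $c\in(0,\infty)$.

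The choice $s=0$ gives $\PP(V=0)=0$. Suppose that the lower endpoint $s_*$ of $V$ is positive, and take $s=s_*/2$. Comparing lower endpoints gives $c=2$. Hence $V-s_*$ and $2(V-s_*)$ have the same law, so $V=s_*$ a.s. This contradicts the non-degeneracy of $\nu$.
\end{proof}

As $\pi$ may charge hyperplanes, we define the half-spaces of level $\varepsilon\in(0,1)$ by
\[
\cH_\varepsilon=\{H\in\cH:\ \pi(H^\circ)\le\varepsilon\le\pi(H)\}.
\]

\begin{lemma}\label{lem:levels}
\begin{enumerate}
\item[(i)] For $0<\varepsilon_1\le\varepsilon_2<1$, the set $\bigcup_{\varepsilon_1\le\varepsilon\le\varepsilon_2}\cH_\varepsilon$ is compact.
\item[(ii)] Every continuous path in $\cH$ from a half-space of probability at most $\varepsilon$ to one of probability at least $\varepsilon$ meets $\cH_\varepsilon$.
\item[(iii)] If $\varepsilon_n\to0$ and $H_n\in\cH_{\varepsilon_n}$, then $\pi(H_n)/\varepsilon_n\to1$.
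\end{enumerate}
\end{lemma}

\begin{proof}
The set in (i) equals $\{H:\pi(H^\circ)\le\varepsilon_2,\ \pi(H)\ge\varepsilon_1\}$. It is closed by semicontinuity, and the threshold $t$ is bounded on it. Part (ii) follows by connectedness, since the closed sets $\{\pi(H^\circ)\le\varepsilon\}$ and $\{\pi(H)\ge\varepsilon\}$ cover $\cH$.

For (iii), suppose that $\pi(H_n)\ge\delta>0$ along a subsequence. By (i) this subsequence has a limit point $H$. Then $\pi(H^\circ)=0$ and $\pi(H)\ge\delta$, contrary to Eq.~\eqref{eq:noatom}. Thus $0<\pi(H_n)\to0$, and Eq.~\eqref{eq:limit} and Lemma~\ref{lem:boundary} give $\pi(H_n^\circ)/\pi(H_n)\to1$.
\end{proof}

For $T\in\cA$ put $p(T)=\pi(TH_+)$ and, if this is positive, $\rho_T(B)=\pi(TB)/p(T)$. We call a sequence $(T_n)$ in $\cA$ \emph{normalizing} if $p(T_n)$ is eventually positive and tends to $0$, and the restrictions of $\rho_{T_n}$ to $H_+$ converge weakly to $\nu$. Let
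\[
\cT=\{T_Hk:\ \pi(H)>0,\ k\in K\}.
\]
Every sequence in $\cT$ with $p(T_n)\to0$ is normalizing. Conversely, by convergence of types, every normalizing sequence can eventually be written as
\begin{equation}\label{eq:factor}
T_n=S_nh_n,\qquad S_n\in\cT,\quad h_nH_+=H_+,\quad h_n\to\id .
\end{equation}
The next lemma shows that a slight tilt of the half-space captures no additional mass.

\begin{lemma}\label{lem:cont}
If $(T_n)$ is normalizing and $h_n\to\id$, then $(T_nh_n)$ is normalizing and $p(T_nh_n)/p(T_n)\to1$.
\end{lemma}

\begin{proof}
Write $\rho_n=\rho_{T_n}$ and $J_n=h_nH_+$, so that $J_n\to H_+$. Every compact subset of $H_+^\circ$ eventually lies in $J_n$. By Lemma~\ref{lem:boundary}, the restriction $\mu_n$ of $\rho_n$ to $H_+\cap J_n$ therefore converges weakly to $\nu$. It remains to show that $\limsup\rho_n(J_n)\le1$.

Let $\kappa$ be the supremum of $\nu(L)$ over all hyperplanes $L$. By tightness and upper semicontinuity, $\kappa<1$. Suppose that $\rho_n(J_n)\ge c>1$ along a subsequence, where we may assume $c\kappa<1$. Apply Lemma~\ref{lem:levels} with $\varepsilon=c\,p(T_n)$ to the image under $T_n$ of a shortest path from $H_+$ to $J_n$. This yields new half-spaces, again denoted by $J_n$, with $J_n\to H_+$ and $\rho_n(J_n)\to c$. The corresponding measures $\mu_n$ still converge to $\nu$.

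Put $g_n=T_n^{-1}T_{H_n}$ with $H_n=T_nJ_n$. Then $g_nH_+=J_n$ and, by Eq.~\eqref{eq:limit},
\begin{equation}\label{eq:cnu}
g_n^{-1}(\rho_n|_{J_n})\stackrel{w}{\longrightarrow}c\,\nu .
\end{equation}
Along a subsequence, $g_n^{-1}\mu_n$ thus converges to a probability measure $\mu'\le c\nu$, which is non-degenerate because $c\kappa<1$. By convergence of types we may assume $g_n\to g\in\cA$, and then $gH_+=H_+$. For $f\in C_c(H_+^\circ)$, the functions $f\circ g_n^{-1}$ converge uniformly and are eventually supported in a fixed compact subset of $H_+^\circ$. Hence Eq.~\eqref{eq:cnu} gives $\int f\circ g^{-1}\dd\nu=c\int f\dd\nu$. Letting $f$ increase to the indicator of $H_+^\circ$, we get $c=1$, a contradiction.
\end{proof}

\begin{corollary}\label{cor:unif}
\begin{enumerate}
\item[(i)] If $(T_n)$ is normalizing and $J_n\to H_+$, there are $h_n\to\id$ such that $h_nH_+=J_n$ and eventually $T_nh_n\in\cT$.
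\item[(ii)] For every neighbourhood $\cV$ of $(\id,1)$ in $\cA\times(0,\infty)$, there are $\varepsilon_0>0$ and a neighbourhood $N$ of $H_+$ with the following property. For all $T\in\cT$ with $p(T)\le\varepsilon_0$ and all $J\in N$, some $g\in\cA$ satisfies
\[
gH_+=J,\qquad Tg\in\cT,\qquad \big(g,\,p(Tg)/p(T)\big)\in\cV .
\]
\end{enumerate}
\end{corollary}

\begin{proof}
Choose rigid motions $h_n'\to\id$ with $h_n'H_+=J_n$. The sequence $(T_nh_n')$ is normalizing by Lemma~\ref{lem:cont}, and applying Eq.~\eqref{eq:factor} to it gives (i). If (ii) failed, there would be $T_n\in\cT$ with $p(T_n)\to0$ and $J_n\to H_+$ admitting no such $g$. This contradicts (i) and Lemma~\ref{lem:cont}.
\end{proof}

\section{Limit laws}\label{sec:limit}

\subsection{Symmetries of the limit}

We first show that small movements of the half-space are realized by a group that does not depend on the normalizing sequence. The proof can be found in Appendix~\ref{app:group}.

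\begin{theorem}\label{thm:group}
There are a subgroup $G$ of $\cA$ and a homomorphism $\chi:G\to(0,\infty)$, with kernel $G_1$, such that:
\begin{enumerate}
\item[(a)] If $(T_n)$ is normalizing and $g\in G$, then $(T_ng)$ is normalizing and $p(T_ng)/p(T_n)\to\chi(g)$.
\item[(b)] For all small $t>0$ there are $g_\pm\in G$ with $g_\pm H_+=H_+(\pm t)$ and $\chi(g_+)<1<\chi(g_-)$.
\item[(c)] $G$ contains a continuous one-parameter group $(\gamma_t)_{t\in\RR}$ with $\chi(\gamma_t)=e^{-t}$.
\item[(d)] The normals of the half-spaces $gH_+$, $g\in G_1$, cover a neighbourhood of $e_d$ in $S^{d-1}$.
\end{enumerate}
\end{theorem}

By (a), the measures $\rho_{T_n}$ of a normalizing sequence converge vaguely on $gH_+^\circ$ to $\chi(g)\,g\nu$. These limits agree on overlaps. They define a Radon measure $\rho$ on the open set $O=\bigcup_{g\in G}gH_+^\circ$ with
\begin{equation}\label{eq:rho}
\rho|_{H_+^\circ}=\nu,\qquad \rho(gB)=\chi(g)\rho(B),\quad g\in G,\ B\subset O\text{ Borel}.
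\end{equation}
Thus $G_1$ preserves $\rho$. We now transfer this invariance back to the non-empty sets $\cT_\varepsilon=\{T\in\cT:TH_+\in\cH_\varepsilon\}$.

\begin{lemma}\label{lem:transport}
\begin{enumerate}
\item[(i)] If $\varepsilon_2$ is sufficiently small and $0<\varepsilon_1\le\varepsilon_2$, then $\bigcup_{\varepsilon_1\le\varepsilon\le\varepsilon_2}\cT_\varepsilon$ is relatively compact in $\cA$.
\item[(ii)] Let $g\in G$ and let $\cV$ be a neighbourhood of $\id$. For all sufficiently small $\varepsilon$ and all $T\in\cT_\varepsilon$, there is $h\in\cV$ such that $Tgh\in\cT_{\chi(g)\varepsilon}$ and $hH_+=H_+(t)$ for some $t$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Apply Cor.~\ref{cor:unif}(ii) with a compact neighbourhood, whose projection to $\cA$ we call $\cV_0$. By Lemma~\ref{lem:levels}(iii), all half-spaces $H$ of level at most $\varepsilon_2$ satisfy $\pi(H)\le\varepsilon_0$ if $\varepsilon_2$ is small. For such $H$, the set $T_HN$ is a neighbourhood of $H$, and each $T\in\cT$ with $TH_+\in T_HN$ lies in the compact set $T_H\cV_0K$. By Lemma~\ref{lem:levels}(i), finitely many of these neighbourhoods suffice.

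(ii) Let $\varepsilon_n\to0$ and $T_n\in\cT_{\varepsilon_n}$ be arbitrary. The sequence $S_n=T_ng$ is normalizing, and $p(S_n)\sim\chi(g)\varepsilon_n$. By Thm.~\ref{thm:group}(a),(b), for each small $t>0$ we eventually have
\[
\pi(S_nH_+(t))<\chi(g)\varepsilon_n<\pi(S_nH_+(-t)).
\]
Lemma~\ref{lem:levels}(ii) gives $t_n\to0$ with $S_nH_+(t_n)\in\cH_{\chi(g)\varepsilon_n}$. Cor.~\ref{cor:unif}(i) then gives $h_n\to\id$ with $h_nH_+=H_+(t_n)$ and $S_nh_n\in\cT_{\chi(g)\varepsilon_n}$ for large $n$. As the sequences were arbitrary, the claim follows.
\end{proof}

So an element of $G_1$ can be iterated indefinitely inside a compact set, provided that a small correction is made after each step. The invariant cone argument of hyperbolic dynamics turns this into a restriction on its eigenvalues.

\begin{proposition}\label{prop:eigen}
For every $g\in G_1$, all eigenvalues of $\dot g$ have modulus one.
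\end{proposition}

\begin{proof}
As $G_1$ is a group, it suffices to exclude eigenvalues of modulus larger than one. Suppose that there is one. Split row vectors as $x=x_++x_-$, where $x_+$ belongs to the spectral subspace of these eigenvalues and $x_-$ to that of the others. For suitable norms and constants $1<\lambda'<\lambda$,
\[
|x_+\dot g|\ge\lambda|x_+|,\qquad |x_-\dot g|\le\lambda'|x_-|.
\]
Choose $\delta>0$ with $\lambda'/\lambda+\delta\le1-\delta$ and $(1-\delta)\lambda>1$. Let $\cV$ consist of all $h$ such that $\dot h$ is within $\delta$ of the identity in the operator norm induced by $\max(|x_+|,|x_-|)$. For $h\in\cV$, the map $x\mapsto x\dot g\dot h$ preserves the cone $\{|x_-|\le|x_+|\}$, and on this cone it multiplies $|x_+|$ by at least $(1-\delta)\lambda$. Hence the products $gh_1\cdots gh_j$, $j\ge1$, are unbounded for every sequence $(h_j)$ in $\cV$.

On the other hand, fix a small $\varepsilon$ and $T\in\cT_\varepsilon$. Since $\chi(g)=1$, Lemma~\ref{lem:transport}(ii) successively yields $h_j\in\cV$ with $Tgh_1\cdots gh_j\in\cT_\varepsilon$ for all $j$. This contradicts Lemma~\ref{lem:transport}(i).
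\end{proof}

\subsection{Identification via moments of linear combinations}

If $b\in\cA$ preserves $H_+$, we may replace $T_H$, $\nu$ and $G$ by $T_Hb^{-1}$, $b\nu$ and $bGb^{-1}$. We refer to this as a change of coordinates. Put
\[
q(u,v)=v+|u|^2/2 .
\]
We will use the theorem of \citet{jorgens}, \citet{calabi} and \citet{pogorelov}: a smooth convex function on $\RR^m$ whose Hessian has constant positive determinant is a quadratic polynomial. For $m=1$ this is trivial. The determinant of the Hessian of a Laplace transform, and of its logarithm, has been studied before in the theory of exponential families; see \citet{ks}.

\begin{proposition}\label{prop:orbits}
After a change of coordinates, one of the following holds.
\begin{enumerate}
\item[(S)] $G_1$ consists of isometries fixing a point $z_0=(0,v_0)$, and its other orbits are the spheres centred at $z_0$.
\item[(P)] Each element of $G_1$ preserves $q$ and acts on $u$ by an isometry of $\RR^{d-1}$, and the orbits of $G_1$ are the level sets of $q$.
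\end{enumerate}
\end{proposition}

\begin{proof}
We use twice that a group of isometries of a connected metric space is transitive if some orbit has an interior point. Indeed, such an orbit contains a ball of fixed radius around each of its points, so it is open and closed.

\emph{Step 1: an invariant convex set.} Let $B$ be a closed ball in the interior of the convex hull of $\supp\nu$. Every half-space $J$ that meets $B$ has $\nu(J^\circ)>0$. It contains a half-space whose boundary meets $B$, and the latter half-spaces form a compact set. By lower semicontinuity, there is $\delta>0$ with $\nu(J^\circ)\ge\delta$ whenever $J$ meets $B$. Choose $t>0$ with $\nu(H_+(t))<\delta$. For $g\in G_1$ and $J=g^{-1}H_+(t)$, Eq.~\eqref{eq:rho} gives
\[
\nu(J^\circ)\le\rho(J^\circ)=\rho(\{v>t\})<\delta .
\]
Thus $J$ misses $B$, that is, $v<t$ on $gB$.

Let $D$ be the closed convex hull of $\bigcup_{g\in G_1}gB$. It is $G_1$-invariant and has interior points, and $v\le t$ on $D$. By invariance and Thm.~\ref{thm:group}(d), $\theta^\top z$ is bounded above on $D$ for all $\theta$ near $e_d$.

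If $D$ is bounded, change coordinates so that the uniform distribution on $D$ has mean $z_0=(0,v_0)$ and identity covariance matrix. As $G_1$ preserves these moments, it consists of isometries fixing $z_0$. By Thm.~\ref{thm:group}(d) it is transitive on directions, and (S) holds. From now on let $D$ be unbounded.

\emph{Step 2: the recession cone is a ray.} The recession cone $C\ne\{0\}$ of $D$ and its span $L$ are invariant under the group $\Gamma=\{\dot g:g\in G_1\}$. The set
\[
\Omega=\{\theta\in\RR^d:\ \theta^\top z<0\text{ for all }z\in C\setminus\{0\}\}
\]
is an open convex cone, and it contains $e_d$ by Step 1. We compare two functions on $\Omega$ that are invariant under $\theta\mapsto A^\top\theta$, $A\in\Gamma$.

The first is the characteristic function of the cone \citep[cf.][]{vinberg},
\[
\varphi(\theta)=\int_Ce^{\theta^\top z}\dd z,
\]
where $\mathrm dz$ is Lebesgue measure on $L$. It is positive, real analytic and homogeneous of degree $-\dim L$. It is invariant because $|\det(A|_L)|=1$ by Prop.~\ref{prop:eigen}.

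For the second, let $E\subset L$ be a minimal non-zero $\Gamma$-invariant subspace. The restriction of $\Gamma$ to $E$ is bounded, by a classical trace argument \citep[cf.][]{cg} that we recall. Let $\mathcal M$ be the algebra spanned by the restrictions, and let
\[
\mathcal I=\{A\in\mathcal M:\ \tr(AA')=0\text{ for all }A'\in\mathcal M\}.
\]
This is an ideal. Its elements are nilpotent, as all their powers have trace zero. By Engel's theorem their common kernel is non-zero. The kernel is also invariant, so it equals $E$, and $\mathcal I=\{0\}$. Hence $\max_i|\tr(AA_i)|$ is a norm on $\mathcal M$, where $(A_i)$ is a basis chosen from the group. By Prop.~\ref{prop:eigen}, this norm is at most $\dim E$ on the group, which proves boundedness. Consequently, $E$ has an invariant inner product. Let $Q(\theta)$ be the squared dual norm of the restriction of $z\mapsto\theta^\top z$ to $E$. Then $Q$ is a non-zero, invariant, positive semidefinite quadratic form.

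The product $\varphi^2Q^{\dim L}$ is invariant and homogeneous of degree zero. By Thm.~\ref{thm:group}(d) it is constant near $e_d$. By analyticity it is constant on $\Omega$, and the constant is positive. If $\theta\in\partial\Omega$, then $\theta^\top z$ vanishes on a ray of $C$, so the integral defining $\varphi(\theta)$ diverges. Fatou's lemma shows that $\varphi$ tends to infinity at $\theta$, whence $Q(\theta)=0$. Thus $\partial\Omega$ lies in a hyperplane through the origin. It follows that $\Omega$ contains one open side of this hyperplane, and so $C$ is a ray.

\emph{Step 3: second moments.} Change coordinates so that $C$ is generated by $-e_d$. Then $D=\{v\le F(u)\}$ for a concave function $F:\RR^{d-1}\to[-\infty,\infty)$. By Prop.~\ref{prop:eigen}, $\Gamma$ fixes $e_d$, and every $g\in G_1$ has the form
\begin{equation}\label{eq:shear}
g(u,v)=(Mu+b,\ v+a^\top u+c),\qquad |\det M|=1 .
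\end{equation}
The normal of $g^{-1}H_+$ is proportional to $(a,1)$. By Thm.~\ref{thm:group}(d), the vectors $a$ that occur cover a neighbourhood of $0$. Consider
\[
\Lambda(\zeta)=\log\int_De^{v+\zeta^\top u}\dd u\dd v=\log\int_{\RR^{d-1}}e^{F(u)+\zeta^\top u}\dd u,\qquad\zeta\in\RR^{d-1}.
\]
Since $z/|z|\to-e_d$ as $|z|\to\infty$ in $D$, the function $\Lambda$ is finite everywhere, and hence real analytic. Its Hessian $\nabla^2\Lambda(\zeta)$ is the covariance matrix of $u$ when $D$ is weighted by the exponential of the linear combination $v+\zeta^\top u$. In particular, it is positive definite.

Substituting Eq.~\eqref{eq:shear} in the integral over $D$, we obtain $\Lambda(\zeta)=c+\zeta^\top b+\Lambda(a+M^\top\zeta)$. Differentiating twice at $\zeta=0$ gives
\[
\det\nabla^2\Lambda(a)=\det\nabla^2\Lambda(0).
\]
So the determinant does not depend on the weights, first near $0$ and then, by analyticity, on all of $\RR^{d-1}$. By the J\"orgens--Calabi--Pogorelov theorem, $\Lambda$ is quadratic. Uniqueness of the Laplace transform shows that $e^F$ is a multiple of a Gaussian density almost everywhere, and hence everywhere by concavity. After an affine change of $u$, we have $D=\{q\le c_0\}$ for some $c_0$.

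Each $g\in G_1$ preserves $\partial D$ and commutes with vertical translations, so $q\circ g=q$. In Eq.~\eqref{eq:shear}, this forces $M$ to be orthogonal and $Ma+b=0$. The orbit of $0$ under the isometries $u\mapsto Mu+b$ therefore contains all the vectors $a$. These isometries thus act transitively on $\RR^{d-1}$, and (P) holds.
\end{proof}

We can now state the classification. The \emph{multivariate generalized Pareto distributions} of \citet{be} are, up to scaling, the following laws on $H_+$:
\begin{itemize}
\item the Euclidean Pareto laws, with density proportional to $(|u|^2+(1+v)^2)^{-(d+\alpha)/2}$, where $\alpha>0$;
\item the Gauss-exponential law, with density proportional to $e^{-v-|u|^2/2}$;
\item the parabolic power laws, with density proportional to $(1-q)^{\lambda-1}$ on $\{q<1\}$, where $\lambda>0$, together with the boundary case $\lambda=0$. The latter is the law of $(\bm U,1-|\bm U|^2/2)$ with $\bm U$ uniform on $\{|u|^2\le2\}$.
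\end{itemize}

\begin{theorem}\label{thm:main}
Let $d\ge2$, and let $\bm X$ satisfy Eq.~\eqref{eq:noatom} and \eqref{eq:limit} with a non-degenerate limit $\nu$. Then there is $b\in\cA$ with $bH_+=H_+$ such that $b\nu$ is a Euclidean Pareto law, the Gauss-exponential law or a parabolic power law with $\lambda\ge0$.
\end{theorem}

We prove Thm.~\ref{thm:main} in Appendix~\ref{app:main}. All the listed laws occur, see Example~\ref{ex:spherical}.

\begin{remark}\label{rem:shape}
In the three cases, the last coordinate has survival function $(1+v)^{-\alpha}$, $e^{-v}$ and $(1-v)_+^{\lambda+(d-1)/2}$, respectively. These are generalized Pareto laws with shape parameter $1/\alpha$, $0$ and $-1/(\lambda+(d-1)/2)$. Hence the shape parameter of the excesses of any single linear combination determines the whole $d$-dimensional limit up to a change of coordinates, and it is never smaller than $-2/(d-1)$.
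\end{remark}

\section{Application: Regular variation and convex bodies}\label{sec:appl}

\subsection{Regularly varying vectors}

Let $\bm X$ be regularly varying with index $\alpha>0$ and exponent measure $\mu$. That is, $\PP(\bm X\in tB)/\PP(|\bm X|>t)\to\mu(B)$ for all $\mu$-continuity sets $B$ bounded away from the origin, and $\mu$ is homogeneous of order $-\alpha$. Elliptical exponent measures lead to Euclidean Pareto limits \citep{be}. Thm.~\ref{thm:main} gives the converse.

\begin{corollary}
Suppose that the support of $\mu$ spans $\RR^d$. Then Eq.~\eqref{eq:noatom} and \eqref{eq:limit} hold with some non-degenerate $\nu$ if and only if $\mu$ has density $(z^\top Sz)^{-(d+\alpha)/2}$ for a positive definite matrix $S$.
\end{corollary}

\begin{proof}
Assume Eq.~\eqref{eq:noatom} and \eqref{eq:limit}. The support of $\mu$ contains $d$ linearly independent rays. Choose $\theta\in S^{d-1}$ that is positive on all of them, and put $J=\{\theta^\top z\ge1\}$. By homogeneity $\mu(\partial J)=0$, so $\mathcal L(\bm X/t\mid\bm X\in tJ)$ converges to the non-degenerate law $\mu|_J/\mu(J)$. By convergence of types, this is the image of $\nu$ under an affine map that takes $H_+$ to $J$. Under this law $\theta^\top z$ is Pareto with index $\alpha$. Thm.~\ref{thm:main} and Rem.~\ref{rem:shape} show that $\mu$ has density
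\[
f(z)=\big((z-z_0)^\top S(z-z_0)\big)^{-(d+\alpha)/2}
\]
on $J$, for some $z_0$ and some positive definite $S$. Homogeneity gives $f(z)=t^{d+\alpha}f(tz)$ for $t\ge1$. Letting $t\to\infty$, we obtain the asserted density on $J$, and hence on $\{\theta^\top z>0\}$. The same argument now applies to every normal $\theta'\ne-\theta$, since the corresponding half-space overlaps $J^\circ$. The matrices agree on the overlaps, so the formula holds on $\RR^d\setminus\{0\}$.

For the other direction, a linear transformation reduces the claim to rotation invariant $\mu$. Every open half-space then has positive probability. So Eq.~\eqref{eq:noatom} holds, and $\pi(H)\to0$ forces $t\to\infty$ for $H=\{\theta^\top z\ge t\}$. Put $T_Hz=tR(z+e_d)$, where $R$ is orthogonal and $Re_d=\theta$. Along any sequence for which $R$ converges, regular variation gives Eq.~\eqref{eq:limit} with the Euclidean Pareto limit. Compactness of the orthogonal group completes the proof.
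\end{proof}

\subsection{Caps of convex bodies}

For uniform distributions, the classification becomes a statement in convex geometry that requires no smoothness. By a convex body we mean a compact convex set with interior points.

\begin{corollary}
Let $B$ and $B_0$ be convex bodies in $\RR^d$. Suppose that there are $T_H\in\cA$ with $T_HH_+=H$ such that $T_H^{-1}(B\cap H)\to B_0$ in the Hausdorff metric as $0<\mathrm{vol}(B\cap H)\to0$. Then $B_0$ is an affine image of the parabolic cap $\{0\le v\le1-|u|^2/2\}$.
\end{corollary}

\begin{proof}
The uniform distribution on $B$ satisfies Eq.~\eqref{eq:noatom} and \eqref{eq:limit}, with $\nu$ uniform on $B_0$. The only law in Thm.~\ref{thm:main} that is uniform on a convex body is the parabolic power law with $\lambda=1$.
\end{proof}

\section{Illustrations}\label{sec:ex}

The first example recalls why all the laws in Thm.~\ref{thm:main} are limits \citep[cf.][]{be}. The second shows that Eq.~\eqref{eq:noatom} is needed.

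\begin{example}\label{ex:spherical}
For a rotation invariant law it suffices to consider $H=H_+(t)$.
\begin{itemize}
\item The density proportional to $(1+|z|^2)^{-(d+\alpha)/2}$, with $T_H(u,v)=(tu,t+tv)$, gives the Euclidean Pareto law.
\item The standard Gaussian law, with $T_H(u,v)=(u,t+v/t)$, gives the Gauss-exponential law.
\item For laws on the unit ball, let $t=1-\delta$ and $T_H(u,v)=(\sqrt\delta\,u,\,t+\delta v)$. Then
\[
\frac{1-|T_H(u,v)|^2}{2\delta}=1-q(u,v)-\frac\delta2(1-v)^2 .
\]
Hence the density proportional to $(1-|z|^2)^{\lambda-1}$ gives the parabolic power law with $\lambda>0$, and the uniform law on the sphere gives the case $\lambda=0$.
\end{itemize}
\end{example}

\begin{example}\label{ex:simplex}
With probability $1/2$ let $\bm X$ be uniform on the simplex with vertices $0,e_1,\ldots,e_d$, and otherwise let it be uniform on $\{e_1,\ldots,e_d\}$. A half-space with $0<\pi(H)<1/(2d)$ contains none of the $e_i$, so it cuts off a simplex at the vertex $0$. Therefore Eq.~\eqref{eq:limit} holds with $\nu$ uniform on a simplex, a law that is not in the list. Here the atoms prevent the half-spaces of small probability from turning through all directions.
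\end{example}

\section{Conclusion}\label{sec:concl}

We have shown that the multivariate generalized Pareto distributions of Balkema and Embrechts are the only high risk limit laws. Requiring the same limit for all linear combinations thus reduces an infinite-dimensional class of models to a single shape parameter, up to affine maps.

Two related questions are not treated here. We do not give necessary and sufficient conditions for a distribution to lie in the domain of attraction of a given limit. We also do not classify the limits that arise when the weights are restricted to a cone, as for convex combinations with positive weights. The compactness behind Prop.~\ref{prop:eigen} is then lost, and Example~\ref{ex:simplex} shows that further laws appear.

\appendix

\section{Proof of Theorem \ref{thm:group}}\label{app:group}

We work in the Lie group $\cA\times(0,\infty)$ with identity $(\id,1)$. Its Lie algebra consists of the pairs $y=(\xi,s)$, where $\xi$ is an affine vector field and $s\in\RR$. We have $\exp y=(e^\xi,e^s)$, with $(e^{t\xi})$ the flow of $\xi$, and we write $\xi f$ for the derivative of a function $f$ along $\xi$. All neighbourhoods below are independent of the normalizing sequence.

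\medskip
\emph{Step 1: transitions along subsequences.} Call $(g,c)$ a \emph{transition} for a normalizing sequence $(T_n)$ if $(T_ng)$ is normalizing and $p(T_ng)/p(T_n)\to c$.

Let $\cV$ be a compact neighbourhood of $(\id,1)$, let $N$ be as in Cor.~\ref{cor:unif}(ii), and let $J\in N$. Then every normalizing sequence has a subsequence with a transition $(g,c)\in\cV$ such that $gH_+=J$. To see this, write $T_n=S_nh_n$ as in Eq.~\eqref{eq:factor}. For large $n$, choose $g_n$ with $g_nH_+=J$, $S_ng_n\in\cT$ and $(g_n,p(S_ng_n)/p(S_n))\in\cV$. Pass to a subsequence along which these pairs converge to some $(g,c)$. The sequence $(S_ng_n)$ is normalizing, and
\[
T_ng=S_ng_n\,(g_n^{-1}h_ng),\qquad g_n^{-1}h_ng\to\id .
\]
So the claim follows from Lemma~\ref{lem:cont}.

By the definition of $\rho_T$, we have $\int f\circ g^{-1}\dd\rho_{T_n}=\frac{p(T_ng)}{p(T_n)}\int f\dd\rho_{T_ng}$. Therefore every transition satisfies
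\begin{equation}\label{eq:local}
\int f\circ g^{-1}\dd\nu=c\int f\dd\nu
\end{equation}
for all $f\in C_c^\infty(H_+^\circ)$ with $g(\supp f)\subset H_+^\circ$.

\medskip
\emph{Step 2: infinitesimal symmetries.} For an open set $E\subset H_+^\circ$, define the vector space
\[
\fg(E)=\Big\{(\xi,s):\ -\int\xi f\dd\nu=s\int f\dd\nu\ \text{ for all }f\in C_c^\infty(E)\Big\},
\]
and put $\fg=\fg(H_+^\circ)$. These spaces have finite dimension and decrease as $E$ grows. Exhausting $H_+^\circ$, we find an open set $E$ with compact closure in $H_+^\circ$ such that $\fg(E)=\fg$. We fix this $E$ and call $(g,c)$ a \emph{local symmetry} if Eq.~\eqref{eq:local} holds for all $f\in C_c^\infty(E)$. By Step 1, transitions close to the identity are local symmetries.

Let $(\xi,s)\in\fg$, and let $f$ be smooth with compact support and $e^{t\xi}(\supp f)\subset H_+^\circ$ for $0\le t\le1$. The function $I(t)=\int f\circ e^{-t\xi}\dd\nu$ satisfies $I'=sI$, whence
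\begin{equation}\label{eq:flow}
\int f\circ e^{-\xi}\dd\nu=e^s\int f\dd\nu .
\end{equation}
In particular, if $(g,c)$ is a local symmetry close to the identity and $y\in\fg$ is small, then $\exp(y)\,(g,c)$ is a local symmetry.

\medskip
\emph{Step 3: every local symmetry close to the identity equals $\exp y$ for a small $y\in\fg$.} We argue as in the proof of Cartan's closed subgroup theorem. Let $\mathfrak m$ be a linear complement of $\fg$. By the inverse function theorem, a pair close to the identity can be written as $\exp(y)\exp(y')$, where $y\in\fg$ and $y'\in\mathfrak m$ tend to $0$ as the pair tends to the identity. If the pair is a local symmetry, so is $\exp y'$, by Step 2.

If the claim were false, there would thus be non-zero $y_j'=(\xi_j,s_j)\in\mathfrak m$ tending to $0$ with
\[
\int\big(f\circ e^{-\xi_j}-f\big)\dd\nu=(e^{s_j}-1)\int f\dd\nu,\qquad f\in C_c^\infty(E).
\]
Divide by $|y_j'|$ and pass to a subsequence along which $y_j'/|y_j'|$ converges. The limit is a unit vector in $\mathfrak m\cap\fg(E)=\{0\}$, which is impossible.

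\medskip
\emph{Step 4: for small $y=(\xi,s)\in\fg$, the pair $\exp y$ is a transition for every normalizing sequence.} Let $(T_n)$ be normalizing. Apply Step 1 with a small $\cV$ and $J=e^\xi H_+$, which lies in $N$ if $y$ is small enough. Any subsequence of $(T_n)$ has a further subsequence with a transition $(g,c)\in\cV$ such that $gH_+=J$. The pair
\[
(k,c')=(e^{-\xi}g,\ e^{-s}c)
\]
is a local symmetry close to the identity, and $kH_+=H_+$. By Step 3 it equals $\exp(\xi',s')$ for a small $(\xi',s')\in\fg$.

The stabilizer of $H_+$ is a closed subgroup of $\cA$, so the logarithm of any of its elements close to the identity lies in its Lie algebra. Hence $e^{t\xi'}H_+=H_+$ for all $t$. Eq.~\eqref{eq:flow} for $(\xi',s')$ now applies to all $f\in C_c^\infty(H_+^\circ)$ and gives $k\nu=c'\nu$. Thus $c'=1$ and $k\in K$. It follows that $T_ne^\xi=T_ngk^{-1}$ is normalizing along the subsequence, and that $p(T_ne^\xi)/p(T_n)\to c=e^s$. As the first subsequence was arbitrary, this holds along the whole sequence.

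\medskip
\emph{Step 5: the group.} The pairs that are transitions for all normalizing sequences form a semigroup. By Step 4, it contains the group generated by $\exp\fg$. Normalizing sequences exist by Eq.~\eqref{eq:noatom}, so the second component of such a pair is determined by the first. The group is therefore the graph of a homomorphism $\chi$ on a subgroup $G$ of $\cA$, and (a) holds.

Fix a normalizing sequence. For $J=gH_+$ with $g\in G$, put $m(J)=\lim_n\rho_{T_n}(J)=\chi(g)$. By Steps 1 and 3, the orbit $\{gH_+:g\in G\}$ contains a neighbourhood of $H_+$, and $m(J)\to1$ as $J\to H_+$. Since $m(gJ)=\chi(g)m(J)$, the orbit is open and $m$ is continuous on it. If $t>0$ and $H_+(t)$ belongs to the orbit, then the portmanteau theorem and Lemma~\ref{lem:boundary} give
\begin{equation}\label{eq:less}
m(H_+(t))\le\nu(H_+(t))<1 .
\end{equation}
If $g\in G$ and $gH_+=H_+(-t)$ with $t>0$, then $g^{-1}H_+=H_+(t')$ for some $t'>0$, so $\chi(g)>1$. This proves (b).

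In particular, $\chi$ is not constant, so $\fg$ contains a pair $(\xi,-1)$. Part (c) holds with $\gamma_t=e^{t\xi}$.

Finally, fix a small $t>0$. For $\theta$ close to $e_d$, all the half-spaces $\{\theta^\top z\ge t'\}$ with $|t'|\le t$ belong to the orbit. By (b) and continuity, $m>1$ at $t'=-t$ and $m<1$ at $t'=t$. One of these half-spaces therefore has $m=1$, which proves (d). \qed

\section{Proof of Theorem \ref{thm:main}}\label{app:main}

We use the coordinates of Prop.~\ref{prop:orbits} and two facts about Radon measures. First, a measure on $\RR^{d-1}$ or $S^{d-1}$ that gives equal mass to balls of equal radius is a multiple of Lebesgue or surface measure \citep{christensen}. This applies to measures that are invariant under a transitive group of isometries. Second, by uniqueness of Haar measure, a measure on $\RR$ with $\mu(B+t)=e^{\lambda t}\mu(B)$ for all $t$ has density $Ce^{\lambda x}$. Likewise, a measure on $(0,\infty)$ with $\mu(aB)=a^\lambda\mu(B)$ for all $a>0$ has density $Cx^{\lambda-1}$.

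Since $G_1$ is normal in $G$, the maps $\gamma_t$ of Thm.~\ref{thm:group}(c) permute the orbits of $G_1$.

\medskip
\emph{Case (S).} The maps $\gamma_t$ fix $z_0$ and permute the spheres around it. They are thus similarities with ratio $e^{\tau t}$ for some $\tau\in\RR$. In polar coordinates around $z_0$, the first fact shows that $\rho$ is, off $z_0$, the product of surface measure and a non-zero Radon measure $\mu$ on an open set $I\subset(0,\infty)$. By Eq.~\eqref{eq:rho}, $e^{\tau t}I=I$ and $\mu(e^{\tau t}B)=e^{-t}\mu(B)$. Hence $\tau\neq0$ and $I=(0,\infty)$, and $\rho$ has density $C|z-z_0|^{-d-\alpha}$ off $z_0$, with $\alpha=1/\tau$. The condition $\rho(H_+^\circ)=1$ forces first $\alpha>0$ and then $z_0\notin H_+$. Dividing all coordinates by $|v_0|$ gives the Euclidean Pareto law.

\medskip
\emph{Case (P).} Now $q\circ\gamma_t=\psi_t\circ q$ for some functions $\psi_t$. Restriction to the vertical axis shows that $\psi_t$ is a polynomial. As $q\circ\gamma_t$ has degree two, $\psi_t$ is affine and non-constant, say with slope $a_t$. Comparing quadratic parts, we see that $a_t>0$ and that $\gamma_t$ acts on $u$ by a similarity with ratio $\sqrt{a_t}$.

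In the coordinates $(u,q)$, the first fact gives $O=\RR^{d-1}\times I$ and $\rho=\mathrm du\otimes\mu$. Here $I\supset(0,\infty)$ is open and invariant under all $\psi_t$, and $\mu$ is a Radon measure on $I$. Since $H_+^\circ=\{|u|^2<2q\}$, Eq.~\eqref{eq:rho} yields
\begin{equation}\label{eq:mu}
\mu(\psi_tB)=e^{-t}a_t^{-(d-1)/2}\mu(B),\qquad 0<\int_{(0,\infty)}q^{(d-1)/2}\,\mu(\mathrm dq)<\infty .
\end{equation}
So $(\psi_t)$ is a non-trivial continuous one-parameter group of affine maps of $\RR$. It consists either of all translations or of all dilations around a point $q_0$. In the second case, $\mu(\psi_tB)=a_t^\lambda\mu(B)$ for some $\lambda\in\RR$. There are four possibilities.

\begin{enumerate}
\item \emph{Translations.} Then $\mu$ has density $Ce^{-cq}$, and $c>0$ by Eq.~\eqref{eq:mu}. The change of coordinates $(u,v)\mapsto(\sqrt c\,u,cv)$ gives the Gauss-exponential law.

\item \emph{Dilations with $q_0>0$.} Then $I=\RR$, and $\mu$ has densities $C_\pm|q-q_0|^{\lambda-1}$ to the right and to the left of $q_0$. An atom at $q_0$ is possible only if $\lambda=0$. If $\lambda>0$, Eq.~\eqref{eq:mu} forces $C_+=0$. If $\lambda\le0$, local finiteness at $q_0$ forces $C_\pm=0$, so $\lambda=0$ and $\mu$ is a point mass at $q_0$. Rescaling to $q_0=1$ gives a parabolic power law.

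\item \emph{Dilations with $q_0=0$.} Then $\mu$ has density $Cq^{\lambda-1}$ on $(0,\infty)$. The integral in Eq.~\eqref{eq:mu} is zero or infinite, so this case does not occur.

\item \emph{Dilations with $q_0<0$.} This case is compatible with Eq.~\eqref{eq:mu}. It would give heavy-tailed densities proportional to $(v+|u|^2/2-q_0)^{\lambda-1}$. To exclude it, we return to the distribution of $\bm X$.
\end{enumerate}

Assume that $q_0<0$. Take $t$ with $a_t=4$, and compose $\gamma_t$ with an element of $G_1$ so that the induced map on $u$ fixes $0$. The resulting $g\in G$ multiplies both $q-q_0$ and $|u|^2$ by $4$, so
\begin{equation}\label{eq:four}
v\circ g-q_0=4(v-q_0).
\end{equation}
Thus $gH_+=H_+(-3q_0)$, and $\chi(g)<1$ by Eq.~\eqref{eq:less}. For $T\in\cA$ put $r(T)=v(T^{-1}0)-q_0$. We claim that
\begin{equation}\label{eq:r}
r(T_n)\to0\quad\text{for every normalizing sequence }(T_n).
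\end{equation}

Fix $\delta>0$. If $h$ is close to $\id$ and maps $H_+$ onto some $H_+(t')$, then $v\circ h=av+t'$ with $a$ close to $1$ and $t'$ close to $0$. Hence
\[
|v\circ h-q_0|\le2|v-q_0|+\delta .
\]
By Lemma~\ref{lem:transport}(ii), applied to $g^{-1}$, there is $\varepsilon_0>0$ such that for $\varepsilon\le\varepsilon_0$ and $T\in\cT_\varepsilon$ we can find such an $h$ with $T'=Tg^{-1}h\in\cT_{\varepsilon/\chi(g)}$. Since $T^{-1}=g^{-1}hT'^{-1}$, Eq.~\eqref{eq:four} gives
\[
|r(T)|\le\tfrac12|r(T')|+\tfrac\delta4 .
\]
Decreasing $\varepsilon_0$ if necessary, Lemma~\ref{lem:transport}(i) shows that $|r|$ is bounded by a constant $R$ on the union of the sets $\cT_\varepsilon$ with $\chi(g)\varepsilon_0\le\varepsilon\le\varepsilon_0$. We repeat the passage from $T$ to $T'$ until the level lies in this interval. The number $j(\varepsilon)$ of steps tends to infinity as $\varepsilon\to0$, and
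\[
\sup_{T\in\cT_\varepsilon}|r(T)|\le2^{-j(\varepsilon)}R+\delta/2 .
\]
As $\delta$ was arbitrary, the supremum tends to $0$. Every $S\in\cT$ with $p(S)<1$ belongs to $\cT_{p(S)}$. So Eq.~\eqref{eq:r} holds for sequences in $\cT$. It extends to all normalizing sequences by Eq.~\eqref{eq:factor}, because there $v\circ h_n^{-1}=(1+o(1))\,v$.

Now let $(T_n)$ be normalizing, write $T_n^{-1}0=(u_n,v_n)$, and let $\zeta\in\RR^{d-1}$. By (P), some $g_\zeta\in G_1$ acts on $u$ by an isometry that maps $0$ to $\zeta$. Since it preserves $q$, we have $v\circ g_\zeta^{-1}=q-|u-\zeta|^2/2$. The sequence $(T_ng_\zeta)$ is normalizing, so Eq.~\eqref{eq:r} gives
\[
r(T_ng_\zeta)=v_n+\zeta^\top u_n-|\zeta|^2/2-q_0\longrightarrow0 .
\]
Take $\zeta\ne0$, add these relations for $\zeta$ and $-\zeta$, and subtract twice the relation for $0$. This gives $-|\zeta|^2\to0$, a contradiction. Hence the fourth case does not occur, and the proof is complete. \qed

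\end{document}
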